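\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\inter{\mathop{\rm int}\nolimits}
\def\co{\colon\thinspace}

\begin{document}
\title{Obstructing polynomial convexity in the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classical cohomological restrictions on polynomially convex sets have no converse for general compact spaces. For each $n\ge2$, we construct an $n$-dimensional cell-like continuum in $\R^{n+2}$ that is not homeomorphic to any polynomially convex subset of $\C^n$, so it is not the maximal ideal space of a Banach algebra with $n$ generators. We also construct a totally real $n$-disk in $\C^n$ whose polynomial hull contains a fixed open set after every $C^0$-small perturbation. As a consequence, the $n$-tuples that generate $C(X)$ are dense if and only if $\dim X<n$, and are otherwise nowhere dense.
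\end{abstract}
\maketitle

\section{Introduction}

Polynomial approximation has been tied to topology ever since Runge's theorem. The {\em polynomial hull} $\widehat K$ of a compact set $K\subset\C^n$ consists of the points $z$ with $|P(z)|\le\max_K|P|$ for all polynomials $P$, and $K$ is {\em polynomially convex} if $\widehat K=K$. Up to homeomorphism, these sets are the maximal ideal spaces of unital commutative Banach algebras with $n$ generators. When $n=1$, they are precisely the planar compact sets with $H^1(K;\Z)=0$. In general, the work of Serre \cite{S}, Browder \cite{B} and Andreotti and Narasimhan \cite{AN} shows that a polynomially convex $K\subset\C^n$ satisfies
\begin{equation}\label{browder}
H^k(K;\Z)=0\quad\text{for all }k\ge n.
\end{equation}

Several later theorems suggest that there should be little else to say. Vodovoz and Zaidenberg \cite{VZ} proved in 1971 that every finite polyhedron of dimension less than $n$ has a polynomially convex embedding in $\C^n$. Totally real submanifolds of dimension less than $n$ become polynomially convex after small perturbations, by Forstneri\v c and Rosay \cite{FR}, Forstneri\v c \cite{F} and L\o w and Wold \cite{LW}. (See \cite{ASW} for a recent relative version.) Cieliebak and Eliashberg \cite{CE} reached the middle dimension: For $n\ge3$, a compact smooth domain in $\C^n$ that is built from handles of index at most $n$ and satisfies \eqref{browder} is isotopic to a polynomially convex domain. These results leave two basic questions about sets of dimension $n$. Is every such compact subset of $\C^n$ satisfying \eqref{browder} at least homeomorphic to a polynomially convex set? For the simplest such sets, the smooth $n$-disks, can polynomial convexity be achieved by a $C^0$-small perturbation? We know of no earlier answer to either question. We will see that both answers are negative for every $n\ge2$.

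Recall that a compact subset of Euclidean space is {\em cell-like} if it contracts to a point in each of its neighborhoods. Such a set has the \v Cech cohomology and \v Cech homotopy groups of a point.

\begin{thm}\label{cell}
For each $n\ge2$, there is an $n$-dimensional cell-like continuum $Y\subset\R^{n+2}$ that is not homeomorphic to any polynomially convex subset of $\C^n$.
\end{thm}

\noindent Since $n+2\le2n$, the space $Y$ does embed in $\C^n$. Since $Y$ is acyclic and $n$-dimensional, even its closed subsets all satisfy \eqref{browder}. Theorem~\ref{generic} below shows that there is no example of smaller dimension, and that the least number of generators of the Banach algebra $C(Y)$ is exactly $n+1$.

For the second question, totally real disks with nontrivial hulls have been known since Wermer's example \cite{HW}; see also \cite{DS}. Nemirovski \cite{N} showed that polynomial convexity of a totally real submanifold can be lost under a perturbation that is $C^0$-small, or even H\"older small. To show that it cannot always be gained, we need a hull that survives arbitrarily wild perturbations. Let $D^n\subset\R^n\subset\C^n$ denote the closed unit disk.

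\begin{thm}\label{disk}
For each $n\ge2$, there are a smooth, totally real embedding $F\co D^n\to\C^n$, an open ball $U\subset\C^n$ and $\epsilon>0$ such that for every continuous $f\co D^n\to\C^n$ within $\epsilon$ of $F$, the ball $U$ is disjoint from $f(D^n)$ but lies in its polynomial hull.
\end{thm}

\begin{cor}\label{auto}
The embedding $F$ is not a uniform limit on $D^n$ of holomorphic automorphisms of $\C^n$. There is a smoothly embedded $2n$-ball $W\subset\C^n$ that cannot be made polynomially convex by a $C^0$-small topological isotopy.
\end{cor}

\noindent In particular, the isotopy in the theorem of Cieliebak and Eliashberg cannot in general be taken to be $C^0$-small.

\begin{proof}
Automorphisms send $D^n$ to polynomially convex sets. For the second assertion, take $W$ to be a smooth regular neighborhood of $F(D^n)$ lying within $\epsilon/2$ of it. If we move the points of $W$ by less than $\epsilon/2$, the hull of the image contains $U$, while the image itself misses $U$.
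\end{proof}

A stronger form of Theorem~\ref{disk} determines the generic behavior of maps from an arbitrary compactum $X$. We say that $f\co X\to\C^n$ {\em generates} $C(X)$ if the polynomials in its components are uniformly dense in $C(X)$. Such an $f$ is an embedding whose image is polynomially convex and has empty interior.

\begin{thm}\label{generic}
Let $X$ be a compactum and $n\ge2$.
\begin{itemize}
\item[a)] If $\dim X<n$, the maps generating $C(X)$ form a dense $G_\delta$ in $C(X,\C^n)$.
\item[b)] If $\dim X\ge n$, there is an open dense set of maps in $C(X,\C^n)$ for which the polynomial hull of the image has nonempty interior.
\end{itemize}
\end{thm}

\noindent Part (a) is a generic form of the theorem of Vodovoz and Zaidenberg, and is included to show that (b) is sharp.

Theorems~\ref{cell} and \ref{disk} both come from applying the Morse theory behind \eqref{browder} in the complement of a complex hypersurface. In the first case, the hypersurface is supplied by a hypothetical embedding of $Y$, and its complement carries a local coefficient system that detects hidden $n$-cycles. In the second case, the hypersurface is explicit. It gives a sphere whose hull has interior for homological reasons, and we make the disk by puncturing each of two such spheres inside the hull of the other.

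Section~\ref{Cycles} collects the tools. We prove Theorem~\ref{cell} in Section~\ref{Cell}, Theorem~\ref{disk} in Section~\ref{Stable} and Theorem~\ref{generic} in Section~\ref{Generic}. Throughout the paper, $n\ge2$ is fixed, a {\em compactum} is a nonempty compact metrizable space, and maps are continuous. Homology is singular, and cohomology is \v Cech with integer coefficients.

\section{Cycles near convex sets}\label{Cycles}

We begin with two standard facts about uniform algebras \cite[Sections~III.7--8]{G}, \cite[Section~2.1]{St}. The first is Rossi's local maximum principle: If $K\subset\C^n$ is compact and $E\subset\widehat K$ is closed, then $E$ lies in the hull of the union of $E\cap K$ with the frontier of $E$ in $\widehat K$. The second is the Arens--Royden Theorem: If $K$ is polynomially convex, every map $K\to\C^*$ is homotopic to the restriction of a polynomial without zeros on $K$.

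A compact subset of a Stein manifold $V$ is {\em $\OO(V)$-convex} if it equals its hull with respect to the holomorphic functions on $V$. The next lemma is the argument of Andreotti and Narasimhan \cite{AN}, which is insensitive to the choice of coefficients.

\begin{lem}\label{runge}
Let $V$ be a Stein manifold of complex dimension $m$, with a local system $\LL$ of abelian groups.
\begin{itemize}
\item[a)] If $A\subset V$ is compact and $\OO(V)$-convex, then an $m$-cycle in $A$ with coefficients in $\LL$ that bounds in $V$ also bounds in every neighborhood of $A$.
\item[b)] If $h$ is holomorphic on $V$, then $H_m(\{|h|<1\};\LL)\to H_m(V;\LL)$ is injective.
\end{itemize}
\end{lem}

\begin{proof}
Given an open neighborhood $N$ of $A$, there is a smooth, strictly plurisubharmonic exhaustion $\rho$ of $V$ that is negative on $A$ and positive outside $N$ \cite[Theorem~5.1.6]{H}. We can assume that $\rho$ is a Morse function with regular value $0$. Its critical points have index at most $m$, so $H_{m+1}(V,\{\rho\le0\};\LL)=0$. This proves (a). For (b), apply (a) to the $\OO(V)$-hull of the support of a given cycle.
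\end{proof}

To use this lemma, we need a way to see that a cycle in a wild set remains nontrivial in a neighborhood.

\begin{lem}\label{detect}
Let $A$ be a compact subset of a manifold $V$ with a local system $\LL$. Suppose $x\in A$ has a neighborhood in $A$ homeomorphic to $\R^n$, and $z$ is an $n$-cycle in $A$ with nonzero image in $H_n(A,A-x;\LL)$. Then $A$ has a neighborhood in $V$ in which $z$ does not bound.
\end{lem}

\begin{proof}
Choose a chart for $A$ sending $x$ to $0\in\R^n$, and a closed ball $C\subset V$ about $x$ with $C\cap A$ in the domain of the chart. On $C$, the system $\LL$ is constant with some stalk $G$. Extend the chart from $C\cap A$ to a map $r\co C\to\R^n$. The compact set $R=r^{-1}(0)$ meets $A$ only at $x$. Thus $N=V-(R\cap\partial C)$ is a neighborhood of $A$, and it is the union of the open sets $N-R$ and $\inter C$. Excision gives a homomorphism
\begin{align*}
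H_n(N;\LL)\to H_n(N,N-R;\LL)&\cong H_n(\inter C,\inter C-R;G)\\
&\xrightarrow{r_*}H_n(\R^n,\R^n-0;G).
\end{align*}
It sends $z$ to its local class at $x$, which is nonzero.
\end{proof}

\section{A cell-like continuum}\label{Cell}

We now prove Theorem~\ref{cell}. Our building block is the mapping torus of a degree-two map of a sphere. It has the integral homology of a circle, but carries an $n$-cycle with twisted coefficients. (The same algebra, from \cite[Example~4.35]{Ha}, is used in \cite[Section~2]{CE} to find a polynomially convex domain that requires $n$-handles.) We will arrange for thinner and thinner copies of it to converge to a circle that must link a complex hypersurface.

Let $S$ be the unit sphere in $\C\times\R^{n-2}$, with base point $*=(1,0)$. Define $d\co S\to S$ by $d(\zeta,v)=(\zeta^2/|\zeta|,v)$, where $\zeta^2/|\zeta|$ means $0$ when $\zeta=0$. Let
$$L=[0,1]\times S\,/\,(1,x)\sim(0,d(x)).$$
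The projection $\pi\co L\to S^1=\R/\Z$ has a section $\gamma$ given by the fixed point $*$. The complement of $\gamma$ consists of an open $(n-1)$-cell and the open $n$-cell $e=(0,1)\times(S-*)$.

\begin{lem}\label{torus}
The space $L$ has the following properties.
\begin{itemize}
\item[a)] The quotient $L/\gamma$ is contractible.
\item[b)] There are a local system $\LL_0$ on $S^1$ and an $n$-cycle in $L$ with coefficients in $\pi^*\LL_0$ whose local class at each point of $e$ is nonzero.
\item[c)] There is an embedding $L\subset S^1\times\R^2\times\R^{n-2}\times[0,\infty)$ with first coordinate $\pi$, for which $\gamma=S^1\times\{0\}$ and the last coordinate is positive on $L-\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
The quotient $L/\gamma$ is made from $S$ by attaching an $n$-cell with degree $\pm(2-1)$, proving (a). If $\LL_0$ has stalk $\Q$ and monodromy $\lambda$, then the cellular boundary of $e$ is a unit times $2\lambda^{\pm1}-1$ times the $(n-1)$-cell, with the exponent depending on conventions. (When $n=2$, the two occurrences of $\gamma$ cancel, since the coefficients are constant along $S$.) Choose $\lambda\in\{2,\frac12\}$ so that $e$ is a cycle. This proves (b).

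For (c), set $w=(1-t)\zeta+t\zeta^2/|\zeta|$ and
$$\iota_t(\zeta,v)=\bigl(\im w,\ t(1-t)\im\zeta,\ v,\ 1-\re w\bigr).$$
Then $\iota_1=\iota_0\circ d$ and $\iota_t(*)=0$. For $t<1$, the last coordinate vanishes only at $*$. It remains to see that $\iota_t$ is injective for $t<1$, which is clear when $t=0$. Suppose $0<t<1$, and that $(\zeta,v)$ and $(\zeta',v)$ are distinct points with the same image. Then $|\zeta|=|\zeta'|\ne0$ and $\im\zeta=\im\zeta'$, so $\zeta+\zeta'$ is purely imaginary. But equality of the two values of $w$ gives $\zeta+\zeta'=-(1-t)|\zeta|/t$, a nonzero real number.
\end{proof}

Let $B\subset\R^3$ be Bing's house with two rooms \cite[Chapter~0]{Ha}, with a fixed triangulation. It is a contractible finite union of triangles in which each edge lies in at least two triangles. The link of each vertex therefore contains a circle. It follows that every point of $B$ lies in $\Delta-\partial\Delta$ for some subcomplex $\Delta$ homeomorphic to $D^2$.

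Parametrize each of the finitely many simple closed curves in the 1-skeleton of $B$, and extend each parametrization to an embedding $S^1\times\R^2\to\R^3$. Let $\alpha_1,\alpha_2,\dots$ be a sequence in which each of these curves occurs infinitely often. Write $\R^{n+2}=\R^3\times\R^{n-2}\times\R$, and call the last coordinate the {\em height}. Let $B_0=B\times\{0\}\times\{0\}$, and for $j\ge1$ let $B_j$ be its translate to height $1/j$. Choose $b_0\in B_0$ outside the 1-skeleton. The vertical segment $J$ from $b_0$ to height $1$ meets each $B_j$ in a point $b_j$.

Lemma~\ref{torus}(c) now gives a copy $L_j$ of $L$ in $\R^{n+2}$, with $\gamma$ sent to the copy of $\alpha_j$ in $B_j$ and everything else at height greater than $1/j$. By scaling the coordinates transverse to $S^1$, we arrange that $L_j$ misses $J$, lies below $B_{j-1}$ if $j\ge2$, and is so thin that the projection $\pi_j$ of $L_j$ to its section moves points by less than $1/j$. Set
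$$Y_j=B_j\cup L_j,\qquad Y=B_0\cup J\cup\bigcup_{j\ge1}Y_j.$$
Then $Y$ is compact, the sets $Y_j$ are disjoint, and the frontier of $Y_j$ in $Y$ is $\{b_j\}$. By the countable sum theorem, $\dim Y=n$.

\begin{prop}
The space $Y$ is cell-like.
\end{prop}

\begin{proof}
Each $Y_j$ is contractible, since $B_j$ and $Y_j/B_j=L/\gamma$ are. Hence so is the union $Y^k$ of $Y_1,\dots,Y_k$ with the part of $J$ at height at least $1/k$. Retract $Y$ onto $Y^k$ by applying $\pi_j$ on each $L_j$ with $j>k$, and then raising all points below height $1/k$ vertically into $B_k$. This map is continuous because the displacement of $\pi_j$ tends to $0$, and it moves points by at most $2/k$. The straight-line homotopy now shows that $Y$ contracts in its $3/k$-neighborhood.
\end{proof}

The role of Bing's house is to produce the linking hypersurface.

\begin{lem}\label{link}
Suppose $Y$ is embedded in $\C^n$ as a polynomially convex set. Then there are a simple closed curve $\alpha$ in the 1-skeleton of $B_0$ and a polynomial $P$ that has no zeros on $\alpha$ and has winding number $\pm1$ along it.
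\end{lem}

\begin{proof}
We first show that $B_0$ is polynomially convex. Its hull lies in $Y$. The closed set $\widehat B_0\cap Y_j$ misses $B_0$, and its frontier in $\widehat B_0$ lies in $\{b_j\}$. By Rossi's principle, the whole set lies in $\{b_j\}$. Thus $\widehat B_0\subset B_0\cup J$. The same principle applied to $\widehat B_0\cap J$ now shows that this set is $\{b_0\}$, so $\widehat B_0=B_0$.

Let $p$ be a point of $B_0$ farthest from the origin of $\C^n$. There is a complex linear function $\ell$ whose real part attains its maximum on $B_0$ only at $p$. Choose a subcomplex $\Delta\approx D^2$ of $B_0$ with $p\in\Delta-\partial\Delta$, and let $\alpha=\partial\Delta$. The set
$$K=B_0\cap\{\re\ell\le\max_\alpha\re\ell\}$$
is polynomially convex and contains $\alpha$. It misses a neighborhood of $p$, so it misses an interior point $q$ of some triangle of $\Delta$. Since $H^2(B_0)=0$, the cochain dual to this triangle is the coboundary of a 1-cochain. The latter determines a map $B_0-q\to S^1$ with degree $\pm1$ on the boundary of the triangle, and hence on $\alpha$. Apply the Arens--Royden Theorem to its restriction to $K$.
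\end{proof}

\begin{proof}[Proof of Theorem~\ref{cell}]
Suppose $Y$ is embedded in $\C^n$ as a polynomially convex set, and take $\alpha$ and $P$ from Lemma~\ref{link}. The manifold $V=\C^n-P^{-1}(0)$ is Stein. Since $P|\alpha$ is a homotopy equivalence to $\C^*$, we can pull back a local system by $P$ to obtain a system $\LL$ on $V$ that restricts to $\LL_0$ on $\alpha$.

Consider the infinitely many $j$ with $\alpha_j=\alpha$. The projection $L_j\to\alpha\subset B_0$ moves points by at most $2/j$ in $\R^{n+2}$. By uniform continuity, its displacement in $\C^n$ also tends to $0$. Fix $j$ so large that the straight-line homotopy from the inclusion of $L_j$ to this projection lies in $V$. Then $\LL|L_j\cong\pi^*\LL_0$, so Lemma~\ref{torus}(b) gives an $n$-cycle $z$ in $L_j$ with coefficients in $\LL$. It bounds in $V$, since the homotopy carries it into $\alpha$ and $H_n(\alpha;\LL)=0$.

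Let $\eta=\min_{L_j}|P|>0$. The compact set $A=Y\cap\{|P|\ge\eta\}$ contains $L_j$. It is $\OO(V)$-convex, because polynomials exclude the points outside $Y$ from its hull, and $1/P$ excludes the points of $(Y\cap V)-A$. By Lemma~\ref{runge}(a), $z$ bounds in every neighborhood of $A$. However, the cell $e\subset L_j$ is open in $A$, and $z$ has nonzero local class at its points. This contradicts Lemma~\ref{detect}.
\end{proof}

\section{Stable hulls}\label{Stable}

In this section we prove Theorem~\ref{disk}, in a form that will also apply to general compacta. We first find a cohomology class on a hypersurface complement that forces a particular point into the hull. We then show that the class is nontrivial on a sphere.

For $0\le m\le n$, let
$$V_m=\{(s,w_1,\dots,w_m)\in\C^{m+1}\mid s^2+w_1+\cdots+w_m=1\},$$
and let $V_m^*\subset V_m$ be the subset where all $w_i$ are nonzero. For $m\ge1$, the coordinates $(s,w_1,\dots,w_{m-1})$ identify $V_m$ with $\C^m$, and we regard $V_{m-1}$ as the smooth hypersurface $w_m=0$ in $V_m$. Thus $V_0=V_0^*$ consists of the two points $p_\pm=(\pm1,0,\dots,0)$ of $V_n=\C^n$. Near each of them, $w_1,\dots,w_n$ are local coordinates. Let $T_\pm\subset V_n^*$ be a small torus $|w_1|=\cdots=|w_n|=\mathrm{const}$ about $p_\pm$, oriented by these coordinates. The real orthant $\{s>0,\ w_1<0,\dots,w_n<0\}$ is a closed $n$-dimensional submanifold of $V_n^*$ that meets $T_+$ transversely in one point and misses $T_-$. Suitably oriented, it is dual to a class $u\in H^n(V_n^*)$ with
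$$\langle u,T_+\rangle=1,\qquad\langle u,T_-\rangle=0.$$

The following lemma is a relative of Alexander's linking theorem \cite{A}. Its proof uses iterated tubes, as in the theory of multidimensional residues \cite{T}.

\begin{lem}\label{residue}
If $K\subset V_n^*$ is compact and $u$ restricts nontrivially to $K$, then $p_+\in\widehat K$.
\end{lem}

\begin{proof}
Otherwise, there is a polynomial $P$ with $|P|<1$ on $K$ and $|P(p_+)|>1$. Let $\Omega_m=V_m^*\cap\{|P|<1\}$, so $\Omega_0\subset\{p_-\}$. We use homology with coefficients in $\Q/\Z$. For $m\ge1$, the Stein manifold
$$V_m^*\cup V_{m-1}^*\cong\C\times(\C^*)^{m-1}$$
has no homology in degree $m$. By Lemma~\ref{runge}(b), neither does its open subset $\Omega_m\cup\Omega_{m-1}$, in which $\Omega_{m-1}$ is a closed complex hypersurface. The Thom isomorphism and the exact sequence of the pair therefore give a surjection
$$H_{m-1}(\Omega_{m-1})\cong H_{m+1}(\Omega_m\cup\Omega_{m-1},\Omega_m)\to H_m(\Omega_m),$$
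which replaces a cycle by the boundary of its normal disk bundle. The composite surjection $H_0(\Omega_0)\to H_n(\Omega_n)$ replaces $p_-$, if it is present, by a small torus about $p_-$. Hence $u$ evaluates trivially on $H_n(\Omega_n;\Q/\Z)$.

Now choose a finite polyhedron $N$ with $K\subset N\subset\Omega_n$. Since $H_n(N;\Q/\Z)={\rm Hom}(H^n(N),\Q/\Z)$, the class $u$ vanishes on $N$, and hence on $K$.
\end{proof}

\begin{lem}\label{sphere}
There is a map $\sigma\co S^n\to V_n^*$ for which $\sigma^*u$ generates $H^n(S^n)$.
\end{lem}

\noindent The sphere is a lifted Pochhammer cycle. Compare Hattori's description \cite{Ht} of the complement of hyperplanes in general position.

\begin{proof}
Let $c\co[0,1]\to\C^*$ run once counterclockwise around the circle with diameter $[-1,n+1]$, starting at $n+1$. Let $\tilde c$ be a continuous square root of $c$ with $\tilde c(0)>0$, so $\tilde c(1)=-\tilde c(0)$. Identify $S^n$ with the boundary of the cube $[0,1]^{n+1}$, with coordinates $\theta_0,\dots,\theta_n$. On this boundary, $C(\theta)=\sum_{i=0}^nc(\theta_i)$ has positive real part. Using its principal square root, define
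$$\sigma(\theta)=\left(\frac{\tilde c(\theta_0)}{\sqrt{C(\theta)}},\ \frac{c(\theta_1)}{C(\theta)},\ \dots,\ \frac{c(\theta_n)}{C(\theta)}\right)\in V_n^*.$$
For $i\ge1$, the faces $\theta_i=0$ and $\theta_i=1$ are mapped identically, so they cancel as chains. The faces $\theta_0=0$ and $\theta_0=1$ give two maps of the $n$-torus. On these faces, replace $c(\theta_i)$ by $tc(\theta_i)$ for all $i\ge1$, also in the definition of $C$, and decrease $t$ from $1$ to a small positive value. The real part of $C$ stays positive, so this is a homotopy in $V_n^*$. It moves the two tori into small coordinate neighborhoods of $p_+$ and $p_-$, where they are evidently homotopic in $V_n^*$ to $T_+$ and $T_-$. Thus $\sigma_*[S^n]=\pm([T_+]-[T_-])$.
\end{proof}

A map $g$ from a compactum $A$ to $D^n$ will be called {\em cohomologically essential} if
$$g^*\co H^n(D^n,\partial D^n)\to H^n(A,g^{-1}(\partial D^n))$$
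is nonzero. The identity map of $D^n$ is the basic example.

\begin{thm}\label{stable}
There are a smooth embedding $F\co D^n\to\C^n$, an open ball $U$ and $\epsilon>0$ with the following property. If $g\co A\to D^n$ is cohomologically essential and $f\co A\to\C^n$ is within $\epsilon$ of $F\circ g$, then the polynomial hull of $f(A)$ contains $U$.
\end{thm}

\begin{proof}
We start with two copies of the above configuration. Let $Z_1$ be the hypersurface $\C^n-V_n^*$, and let $p_1=p_+$, $u_1=u$ and $\sigma_1=\sigma$. Obtain $Z_2,p_2,u_2,\sigma_2$ by a large generic translation, so that $p_2\notin Z_1$, $p_1\notin Z_2$ and the two spheres are disjoint. Perturb each $\sigma_i$ to a smooth immersion whose only singularities are transverse double points. By pushing out a thin finger along an arc in $\C^n-Z_1$, we arrange for $\sigma_1$ to pass exactly once through $p_2$. Similarly, we make $\sigma_2$ pass once through $p_1$ by a homotopy in $\C^n-Z_2$. Since $n+1<2n$, generic arcs keep the two spheres disjoint.

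Let $O_i$ be the open $2\delta$-neighborhood of the image of $\sigma_i$, with $\delta$ so small that $O_1\cap O_2=\emptyset$ and each $O_i$ has distance greater than $2\delta$ from $Z_i$. We keep these sets fixed from now on. Let $E_i$ be the closed $\delta$-ball about $p_i$, and $E_i'$ the concentric open ball of radius $\delta/2$. Then $E_2\subset O_1$ and $E_1\subset O_2$. Let $\kappa\co\C^n\to\C^n$ collapse each $E_i'$ to $p_i$, map each $E_i$ to itself and fix all other points. On each $O_i$, it is homotopic within $O_i$ to the identity.

Next we construct $F$. Choose a small open disk $d_1\subset S^n$ whose closure is sent into $E_2'$ by $\sigma_1$ and contains no preimage of a double point. Join one preimage of each double point to $d_1$ by an arc, with the arcs disjoint from each other and from the remaining preimages. Push the other sheet of the double point along the image of the arc. After this homotopy in $O_1$, each double point has a preimage in $d_1$, so $\sigma_1$ embeds the disk $S^n-d_1$. Treat $\sigma_2$ in the same way. Any two smooth embeddings of a disjoint pair of $n$-disks in $\C^n$ are ambiently isotopic. Hence there is an embedding $F\co D^n\to\C^n$ that restricts to our two embeddings on disjoint round disks $\Delta_1,\Delta_2\subset\inter D^n$. Choose $\epsilon$ so that the closed $\epsilon$-neighborhood of $F(\Delta_i)$ lies in $O_i$ and that of $F(\partial\Delta_i)$ lies in $E_{3-i}'$.

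Now let $f$ and $g$ be as in the theorem, and let $\bar A=A/g^{-1}(\partial D^n)$. Collapsing the complement of $\inter\Delta_1$, we obtain from $g$ a map $\bar g\co\bar A\to\Delta_1/\partial\Delta_1$ that is nonzero on $H^n$. Define $\phi\co\bar A\to O_1$ to be $\kappa\circ f$ on $g^{-1}(\Delta_1)$ and $p_2$ elsewhere. This is continuous by the choice of $\epsilon$, and its image lies in $f(A)\cup E_2$. The straight-line homotopy from $f$ to $F\circ g$ gives a homotopy in $O_1$ from $\phi$ to $\bar\sigma\circ\bar g$, where $\bar\sigma\co\Delta_1/\partial\Delta_1\to O_1$ is induced by $\kappa\circ\sigma_1$. By Lemma~\ref{sphere}, $\bar\sigma^*u_1$ is a generator, so $\phi^*u_1\ne0$.

For each $a\in\C^n$ with $|a|<2\delta$, the translate $\phi-a$ is homotopic to $\phi$ in $\C^n-Z_1$. Thus $u_1$ is nonzero on its image, and Lemma~\ref{residue} shows that $p_1+a$ lies in the hull of $\phi(\bar A)$. The same reasoning applies with the indices exchanged. We conclude that the hull $X$ of $f(A)\cup E_1\cup E_2$ contains the open $2\delta$-balls about $p_1$ and $p_2$, so
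$$E_1\cup E_2\subset\inter X.$$
The maximum modulus on $X$ of a nonconstant polynomial is attained on $f(A)\cup E_1\cup E_2$, and cannot be attained in $\inter X$. It is therefore attained on $f(A)$. Hence $X$ is already the hull of $f(A)$, and we can take $U=\inter E_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disk}]
Apply Theorem~\ref{stable} with $g$ the identity. Its conclusion persists, with smaller $\epsilon$, when we perturb $F$ slightly in $C^0$. By Gromov's h-principle \cite[Sections~19.3--19.4]{EM}, a smooth embedding of an $n$-manifold in $\C^n$ can be $C^0$-approximated by totally real embeddings, provided that its differential is homotopic through injective bundle maps to one with totally real image. This condition is automatic for a disk, so we can assume $F$ is totally real. Finally, replace $U$ by a smaller ball whose closure misses $F(D^n)$, and make $\epsilon$ smaller than the distance between these two sets.
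\end{proof}

\section{Generic maps}\label{Generic}

We finish by proving Theorem~\ref{generic}. For (b), we insert a small copy of the disk of Theorem~\ref{stable} into a given map. This requires some classical dimension theory \cite[Chapters~III, VI and VIII]{HuW}. A map $g\co A\to D^m$ is {\em essential} if its restriction $g^{-1}(\partial D^m)\to\partial D^m$ has no extension $A\to\partial D^m$. By Alexandroff's theorem, every compactum of dimension at least $m$ has an essential map to $D^m$. By Hopf's extension theorem, an essential map from an $n$-dimensional compactum to $D^n$ is cohomologically essential.

\begin{proof}[Proof of Theorem~\ref{generic}(b)]
Given $f_0\co X\to\C^n$ and $\eta>0$, it suffices to find $f_1$ within $2\eta$ of $f_0$ such that the hull of $f(X)$ has interior for all $f$ near $f_1$. By the sum theorem, there is a closed set $X'\subset X$ with $\dim X'=\dim X$ that $f_0$ sends into an $\eta$-ball. Let $q$ be the center of this ball.

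If $\dim X$ is finite, then $X'$ has a closed subset $A$ of dimension exactly $n$, by the inductive definition of dimension. Choose a cohomologically essential map $g\co A\to D^n$. With $F$ and $\epsilon$ from Theorem~\ref{stable}, set $f_1=q+tF\circ g$ on $A$, where $t>0$ is small enough that $|f_1-f_0|\le2\eta$ there. Extend $f_1$ over $X$ with the same bound by Tietze's theorem. For every $f$ within $t\epsilon$ of $f_1$, the hull of $f(X)$ contains $q+tU$.

If $\dim X$ is infinite, choose an essential map $g$ from $X'$ to the unit ball of $\C^n$, and similarly extend $f_1=q+\eta g$. Every map $g'$ within $\frac12$ of $g$ takes every value $y$ with $|y|<\frac12$. Otherwise, $(g'-y)/|g'-y|$ would extend a map homotopic to the restriction of $g$ over the unit sphere, contradicting essentiality. Thus $f(X)$ itself has interior for all $f$ near $f_1$.
\end{proof}

Part (a) reduces to a statement about polyhedra in general position. We give a direct proof, since we need density of the generating maps as well as their existence.

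\begin{lem}\label{pl}
Let $K$ be a finite simplicial complex of dimension less than $n$. For a dense set of positions $v_i\in\C^n$ of the vertices, the resulting simplexwise linear map $K\to\C^n$ generates $C(K)$.
\end{lem}

\begin{proof}
We regard simplices as sets of at most $n$ vertices, and write $\tilde v_i=(1,v_i)\in\C^{n+1}$. Generically, $K$ is embedded, and the vectors $\tilde v_i$ of each simplex $\sigma$ are linearly independent over $\C$. Their complex span $C_\sigma$ then has a conjugation $c_\sigma$ whose fixed set is their real span. We claim that the following also holds generically:
\begin{itemize}
\item[$(*)$] For any simplices $\sigma$ and $\tau$, a complex subspace $W\subset C_\sigma\cap C_\tau$ that is invariant under both $c_\sigma$ and $c_\tau$ lies in $C_{\sigma\cap\tau}$ (where $C_\emptyset=0$).
\end{itemize}
If $W$ violates $(*)$, then the linear automorphism $c_\sigma c_\tau$ of $(W+C_{\sigma\cap\tau})/C_{\sigma\cap\tau}$ has an eigenvector. This gives $w\in W-C_{\sigma\cap\tau}$ and $\mu\in\C$ with $c_\sigma w-\bar\mu c_\tau w\in C_{\sigma\cap\tau}$. Expand $w$ in the bases of $C_\sigma$ and $C_\tau$, and conjugate the last condition coordinatewise. We obtain two nontrivial relations
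$$\sum_{i\in\sigma\cup\tau}a_i(1,v_i)=0,\qquad\sum_{i\in\sigma\cup\tau}a_i'(1,\bar v_i)=0,$$
with $a_i'=a_i$ on $\sigma-\tau$ and $a_i'=\mu a_i$ on $\tau-\sigma$. Since $\sum a_i=0$, such pairs $(a,a')$ depend, up to a common scalar, on at most
$$(|\sigma\cup\tau|-2)+1+|\sigma\cap\tau|\le2n-1$$
complex parameters. For each pair, the equations $\sum a_iv_i=0=\sum a_i'v_i'$ define a linear subspace of codimension $2n$ in the space of pairs $(v,v')$ of vertex configurations. The union of these subspaces therefore lies in a proper algebraic subset. Since the real subspace $v'=\bar v$ is Zariski dense, $(*)$ holds outside a proper real algebraic subset, as claimed.

Fix a generic configuration, and identify $K$ with its image. By a {\em flat} we mean a nonempty real affine subspace of the real affine span of a simplex. Flats are totally real, so polynomials are dense in the continuous functions on their compact subsets. Since $c_\sigma=c_\tau$ on $C_{\sigma\cap\tau}$, condition $(*)$ implies that distinct flats have distinct complex affine spans.

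Let $\nu$ be a complex measure on $K$ that annihilates polynomials. Its support lies in a union of distinct flats $\Lambda_1,\dots,\Lambda_m$, and we can assume $\Lambda_1$ has the largest dimension. For each $j>1$, there is then a complex affine function $\ell_j$ vanishing on $\Lambda_j$ but not identically on $\Lambda_1$. The measure $(\prod_{j>1}\ell_j)\nu$ is supported in $\Lambda_1$ and annihilates polynomials, so it is zero. Thus we can replace $\Lambda_1$ in our list by the nonempty sets among the $\Lambda_1\cap\ell_j^{-1}(0)$, which are flats of lower dimension. After finitely many such steps, the list is empty and $\nu=0$. The Hahn--Banach Theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}(a)]
For $h\in C(X)$ and $\eta>0$, consider the set of maps $f$ for which $\|P\circ f-h\|<\eta$ for some polynomial $P$. This set is open. Since $C(X)$ is separable, Baire's theorem reduces us to showing that it is dense. Given $f_0$, take a fine finite open cover of $X$ whose nerve $K$ has dimension less than $n$, and let $\psi\co X\to K$ be the map given by a subordinate partition of unity. If the cover is fine enough, then $f_0$ and $h$ are as close as we wish to $f'\circ\psi$ and $h'\circ\psi$, for simplexwise linear maps $f'$ and $h'$ on $K$. By Lemma~\ref{pl}, we can assume $f'$ generates $C(K)$. Then $f'\circ\psi$ belongs to the required set.
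\end{proof}

\end{document}
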